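\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\allowdisplaybreaks

\begin{document}

\title{Late-time asymptotics for the wave equation on static black holes with a small cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
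\maketitle

\begin{abstract}
We determine how Price's polynomial tail turns into exponential decay in the presence of a small cosmological constant $\Lambda=3H^2>0$. For the wave equation on Schwarzschild--de Sitter and sub-extremal Reissner--Nordstr\"om--de Sitter black holes, we find the leading late-time term of every spherical harmonic mode, and of solutions without symmetry. The estimates are uniform as $\Lambda\to0$ and hold for all large times, on bounded regions that include the event horizon. The leading term is a time-inverted Newman--Penrose constant multiplied by an explicit elementary function of $Ht$. This proves the transition from power-law to exponential decay that has been observed numerically since the 1990s, and it identifies the time scales involved. The proof rests on an explicit outgoing solution in de Sitter space and on an exact computation of its correction to first order in the mass.
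\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction and background}

We study the late-time behaviour of solutions to
\begin{equation}\label{wave}
\square_g\psi=0
\end{equation}
on the static black hole spacetimes
\begin{equation}\label{metric}
g=-f\,dt^2+f^{-1}dr^2+r^2g_{\mathbb S^2},\qquad f=D-H^2r^2,\qquad D=1-\frac{2M}{r}+\frac{Q^2}{r^2},
\end{equation}
where $|Q|<M$ and the cosmological constant $\Lambda=3H^2$ is positive and small. This is the physically relevant regime: for a solar mass black hole in our universe, $MH$ is about $10^{-23}$.

When $H=0$, Price \cite{Price} predicted that the $\ell$-th spherical harmonic mode of a solution with localized data behaves like $t^{-2\ell-3}$ at fixed radius. Upper bounds were proved in \cite{DSS,Tataru}. The precise tail was obtained by Angelopoulos, Aretakis and Gajic \cite{AAG18}. They showed that
\begin{equation}\label{price}
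\psi\sim-8\,I_0^{(1)}\,t^{-3},
\end{equation}
where $I_0^{(1)}$ is the Newman--Penrose constant of the time integral of $\psi$. Higher modes and rotating black holes were treated in \cite{AAGprice,AAGkerr,HintzPrice}, and dynamical backgrounds in \cite{LukOh}.

When $H>0$ is fixed, there is no polynomial tail. Solutions converge exponentially to a constant and have expansions in quasinormal modes \cite{BH,MSV,Dyatlov,Vasy}; see also \cite{DR}. Brady, Chambers, Krivan and Laguna \cite{BCKL} and Brady, Chambers, Laarakkers and Poisson \cite{BCLP} investigated numerically how the two pictures fit together. For small $H$ one sees Price's power law on an intermediate time interval, followed by exponential decay. This transition has recently been revisited numerically in \cite{ZK}. To our knowledge, the existing theorems leave the following two questions open.
\begin{enumerate}
\item \textbf{(Uniformity)} Does Price's law hold, with its sharp rate and coefficient, uniformly for small $H>0$? If so, up to what time?
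\item \textbf{(The transition)} What is the solution at times comparable to $1/H$, when neither the power law nor any single quasinormal mode describes it? With what amplitude does the final exponential decay set in?
\end{enumerate}
We answer both questions. We do so by matched asymptotics for the Laplace transform. The argument parallels the main idea of \cite{AAG18}, that a tail is governed by a conservation law at infinity and by the time integral of the solution, for spacetimes on which null infinity is replaced by a distant cosmological horizon.

\subsection{Summary of main results}

Let $v$ be advanced time. Write $\psi_\ell$ for the projection of $\psi$ to spherical harmonics of degree $\ell$. The transition is described by the functions
\begin{equation}\label{Tl}
T_\ell(\tau)=\frac{4(-1)^{\ell+1}}{((2\ell+1)!!)^2}\sum_{k\ge1}\pi_\ell(k)e^{-k\tau},\qquad
\pi_\ell(k)=\big(k^2-(\ell+1)^2\big)\prod_{j=0}^{\ell-1}(k^2-j^2).
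\end{equation}
They are rational functions of $\varrho=e^{-\tau}$. For example,
\begin{equation}\label{T01}
T_0=-\frac{4\varrho^2(3-\varrho)}{(1-\varrho)^3},\qquad
T_1=-\frac{4\varrho(1+\varrho)(1-6\varrho+\varrho^2)}{3(1-\varrho)^5}.
\end{equation}
As $\tau\to0$, $T_\ell$ is asymptotic to a non-zero multiple of $\tau^{-2\ell-3}$. As $\tau\to\infty$, it is asymptotic to a non-zero multiple of $e^{-p_\ell\tau}$, where
\[
p_0=2,\qquad p_\ell=\ell\quad(\ell\ge1).
\]
Here are informal versions of our results. The precise statements are in Section \ref{sec:main}.

\begin{thmx}[Price's law with a cosmological constant]
For small $H$, large $v$ and bounded $r$,
\[
\psi_\ell-\delta_{\ell0}\psi_\infty\approx I_\ell\,Z_\ell(r)\,H^{2\ell+3}\,T_\ell(h_\ell v).
\]
Here $\psi_\infty$ is an explicit constant, $Z_\ell$ is a Legendre polynomial, $I_\ell$ is a time-inverted Newman--Penrose constant, and $h_\ell=H+O(H^2)$.
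\end{thmx}

\begin{thmx}[The stages of decay]
For a generic solution without symmetry, $\psi-\psi_\infty$ follows the law \eqref{price} for $1\ll v\ll H^{-1}$. It then decays at the rate $2H$ until $v\approx2H^{-1}\log(1/H)$, and at the rate $H$ afterwards. The solution $\psi$ itself follows \eqref{price} only for $1\ll v\ll H^{-2/3}$.
\end{thmx}

We do not treat rotating black holes. Our asymptotics concern bounded $r$, so they do not cover the cosmological horizon.

\subsection{Overview of techniques}

We use the Laplace transform in $v$, with dual variable $z$.

\medskip\noindent\textbf{Step 1: The Newman--Penrose law in de Sitter space.}
When $M=Q=0$, a suitable derivative of $r\psi_\ell$ is constant along ingoing light rays. For $H=0$ this is the transport law behind the constants of \cite{NP}. It implies that the outgoing solution of the radial equation is elementary in $z$. Hence empty de Sitter space contributes nothing to the tail except a constant.

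\medskip\noindent\textbf{Step 2: The failure of the law.}
A mass $M$ breaks the conservation law. To first order the defect is an integral $S(z)$ over the far region. We compute its singular part exactly. It has simple poles at $z=-kH$, with residues proportional to $\pi_\ell(k)$. As $H\to0$, these poles fill out the branch cut that is responsible for Price's law in \cite{Leaver,CLSY}.

\medskip\noindent\textbf{Step 3: The time integral.}
The defect is driven by the zero frequency part of the solution, which is its time integral. This is why the amplitude is a time-inverted Newman--Penrose constant.

\medskip\noindent\textbf{Step 4: Matching at an intermediate radius.}
We join the near and far regions at $R=(H+1/v)^{\epsilon-1}$. This radius plays the role of the curve $r\sim v^\alpha$ in \cite{AAG18}. Outside it, the mass is a regular perturbation of size $M/R$. Inside it, everything is holomorphic in a disc of radius comparable to $1/R$. Since $R\ll v$, such terms are negligible at time $v$.

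\medskip\noindent\textbf{Step 5: High angular frequencies.}
To sum over $\ell$ we need a region free of quasinormal modes that is uniform in $\ell$ and in $H$. We obtain it from an energy identity on a complex contour that bends at the turning points. Complex deformations of this kind go back to \cite{BCD}, and for black holes to \cite{SBZ}.

\subsection{The main theorems}\label{sec:main}

Fix $M>0$, $|Q|<M$, $r_1\ge4M$ and $v_1>0$. For small $H>0$, let $r_+<r_c$ be the radii of the event horizon and the cosmological horizon. Let $x$ be the tortoise coordinate, $dx=dr/f$, with $x=0$ at the photon sphere, and let $v=t+x$. In the coordinates $(v,r,\vartheta)$, $\vartheta\in\mathbb S^2$, we consider the forward problem
\begin{equation}\label{forward}
r^2\square_g\psi=-\F,\qquad \psi=0\ \text{ for }v<-v_1.
\end{equation}
Here $\F$ is smooth on $\{r\ge r_+\}$ and supported in $\{|v|\le v_1,\ r\le r_1\}$. We write $\|\F\|_n$ for its $C^n$ norm. The Cauchy problem for \eqref{wave} is a special case; see Remark \ref{cauchy}.

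Let $Z_\ell(r)$ be the monic polynomial proportional to $P_\ell\big((r-M)/\sqrt{M^2-Q^2}\big)$, with $P_\ell$ the Legendre polynomial. It is the regular static solution for $H=0$, and it is positive for $r\ge r_+$. Set
\begin{equation}\label{defI}
I_\ell(\vartheta)=M\int_{\mathbb R}\int_{r_+}^{r_1}Z_\ell(r)\F_\ell(v,r,\vartheta)\,dr\,dv,\qquad
\psi_\infty=\frac{I_0}{M(r_+^2+r_c^2)},\qquad \mu=H+\frac1v.
\end{equation}
In the three theorems below, $H_*,v_*,C,n$ are positive constants that depend only on $M,Q,r_1,v_1$ and on the parameters named in the statement. The estimates hold for
\[
0<H\le H_*,\qquad v\ge v_*,\qquad r_+\le r\le r_1.
\]

\begin{theorem}[Asymptotics for a fixed mode]\label{thm:mode}
Let $\ell\ge0$ and $0<\epsilon<1$. There is a number $h_\ell$, depending only on $M,Q,H,\ell$, such that $|h_\ell-H|\le CH^2$ and
\begin{equation}\label{modeest}
\Big|\psi_\ell-\delta_{\ell0}\psi_\infty-I_\ell Z_\ell H^{2\ell+3}T_\ell(h_\ell v)\Big|\le C\|\F\|_n\,\mu^{2\ell+4-\epsilon}e^{-p_\ell h_\ell v}.
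\end{equation}
\end{theorem}

The leading term has size $\mu^{2\ell+3}e^{-p_\ell h_\ell v}$ wherever $I_\ell\neq0$ and $h_\ell v$ stays away from the zeros of $T_\ell$. So the relative error is $O(\mu^{1-\epsilon})$, no matter how large $v$ is.

\begin{theorem}[Decay of the high modes]\label{thm:high}
Let $K,N>0$. There is $\ell_0$, independent of $H$, such that
\[
\sum_{\ell\ge\ell_0}|\psi_\ell|\le C\|\F\|_n\,\mu^Ne^{-KHv}.
\]
\end{theorem}

\begin{theorem}[Asymptotics without symmetry]\label{thm:full}
Let $0<\epsilon<1$. Then
\[
\Big|\psi-\psi_\infty-I_0H^3T_0(h_0v)-I_1Z_1H^5T_1(h_1v)\Big|\le C\|\F\|_n\big(\mu^{4-\epsilon}e^{-2h_0v}+\mu^{6-\epsilon}e^{-h_1v}\big).
\]
\end{theorem}

\begin{corollary}[The stages of decay]\label{cor:stages}
Let $\F$ be independent of $H$, with $I_0\ne0$ at $H=0$. Let $H\to0$ and $v\to\infty$.
\begin{enumerate}
\item If $H^2v^3\to0$, then $\psi=-(8+o(1))I_0v^{-3}$.
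\item If $Hv\to0$, then $\psi-\psi_\infty=-(8+o(1))I_0v^{-3}$.
\item If $Hv\to\infty$ and $H^2e^{Hv}\to0$, then $\psi-\psi_\infty=-(12+o(1))I_0H^3e^{-2h_0v}$.
\item If $H^2e^{Hv}\to\infty$, then $\psi-\psi_\infty=-\frac43\big(I_1Z_1+o(1)\big)H^5e^{-h_1v}$.
\end{enumerate}
Moreover, for $\ell\ge1$ the function $T_\ell$ has exactly one positive zero $\tau_\ell$. In every direction $\vartheta$ with $I_\ell(\vartheta)\ne0$ at $H=0$, the mode $\psi_\ell$ changes sign at a time with $Hv=\tau_\ell+o(1)$. For the dipole, $\tau_1=\log(3+2\sqrt2)$.
\end{corollary}

\begin{remark}[The Cauchy problem]\label{cauchy}
Let $\psi$ solve \eqref{wave} with smooth data of bounded support on a spacelike slice, which may cross the event horizon. Multiplying $\psi$ by a cutoff in time gives a solution of \eqref{forward}. By finite-time energy estimates, $\|\F\|_n$ is bounded by the data, uniformly in $H$. If the data are posed on $\{t=0\}$ and supported away from the horizon, integration by parts gives
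\[
I_\ell=M\int Z_\ell\,\partial_t\psi_\ell\big|_{t=0}\,r^2D^{-1}\,dr+O(H^2).
\]
In particular, $I_\ell\neq0$ for generic data.
\end{remark}

\subsection{Relation with the work of Hintz--Xie and Fang--Szeftel--Touati}

After rescaling, $H\to0$ is the limit of small black hole mass at fixed $\Lambda$. In this limit, Hintz and Xie \cite{HX} proved that the low-lying quasinormal frequencies of each mode on Schwarzschild--de Sitter converge to those of de Sitter space. Hintz \cite{HintzKdS} extended this to Kerr--de Sitter, without fixing the mode. The existence of a quasinormal mode with decay rate close to $p_\ell H$ is therefore due to them when $Q=0$. The frequencies alone do not determine the waveform. The corresponding residues vanish in de Sitter space, and at time $v\ll 1/H$ about $(Hv)^{-1}$ modes contribute. What is new here is the leading amplitude and the uniform control of the whole sum.

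Fang, Szeftel and Touati \cite{FST} proved estimates for the Teukolsky equation on slowly rotating Kerr--de Sitter that are uniform as $\Lambda\to0$. Their setting allows rotation and spin, and their estimates are upper bounds. Theorems \ref{thm:mode} and \ref{thm:full} give the sharp rates and the leading terms for scalar waves in the static case.

\subsection{Outline}

Section \ref{sec:setting} introduces the radial equation. Section \ref{sec:NP} treats the Newman--Penrose law and Section \ref{sec:time} the time integral. The low frequency expansion of a fixed mode is derived in Section \ref{sec:low}. Theorem \ref{thm:mode} is proved in Section \ref{sec:I}, and the remaining results in Section \ref{sec:II}. Apart from standard facts about linear ordinary differential equations and the wave equation, the proofs are self-contained.

\section{The geometric setting}\label{sec:setting}

Throughout, $H$ is small. Implicit constants may depend on $M,Q,r_1,v_1$. In Sections \ref{sec:NP}--\ref{sec:I} they may also depend on $\ell$. They never depend on $H$, $z$, $R$ or $v$.

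\subsection{The tortoise coordinate}

The surface gravities of the two horizons satisfy $\kappa_+\asymp1$ and $\kappa_c=H+O(H^2)$, and $r_c=H^{-1}+O(1)$. Put $s=1/r$, $\lambda=\ell(\ell+1)$ and
\[
W=\frac f{r^2}=s^2-2Ms^3+Q^2s^4-H^2,\qquad U=rf'=2Ms-2Q^2s^2-\frac{2H^2}{s^2},\qquad V=W(\lambda+U).
\]
Then $ds/dx=-W$. Between the horizons, $W_s=2s(1-3Ms+2Q^2s^2)$ has a single zero. This zero is simple and lies at $x=0$. We have $r\asymp1$ for $x\le0$ and $r\asymp\min(1+x,1/H)$ for $x\ge0$. Hence
\begin{equation}\label{b}
b(x):=|\partial_x\log W|=|W_s|\asymp\frac{\min(|x|,1)}{r}.
\end{equation}
Rescaling $r$ by a factor $R$ replaces $(M,Q,H)$ by $(M/R,Q/R,HR)$.

\begin{lemma}\label{lem:complex}
(i) Let $0<h\le\frac12$ and let $a\in\mathbb C$ be small. Put $W=s^2-2Mas^3+Q^2a^2s^4-h^2$. The solution of $s'=-W(s)$, $s(0)=1$, extends holomorphically in $(x,a)$ to $|\arg x|\le\pi/4$. It tends to the zero of $W$ near $h$ as $x\to\infty$. With $\mathfrak r=\min(1+|x|,1/h)$, we have $|s|\asymp1/\mathfrak r$ and $|W|\lesssim\mathfrak r^{-2}e^{-c|x|/\mathfrak r}$, uniformly in $h$ and $a$.

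(ii) For the metric \eqref{metric}, $s(x)$ extends holomorphically to a double sector $|\im x|\le\theta_1|\re x|$, with $\theta_1>0$ independent of $H$. There, with $r=r(\re x)$,
\[
|s|\asymp1/r,\qquad|U|\lesssim1,\qquad|W|\lesssim r^{-2}e^{-c|x|/r}.
\]
\end{lemma}

\begin{proof}
(i) On any fixed disc, and for small $a$, we can write $W=(s-\sigma_1)(s-\sigma_2)\,G(s)$ with $\sigma_{1,2}=\pm h(1+O(|a|h))$ and $G=1+O(|a|)$. Put $k=(\sigma_1-\sigma_2)/2$ and substitute $s=(\sigma_1+\sigma_2)/2+k\coth(kX)$. The equation becomes $X'=G$, with $X(0)=h^{-1}\operatorname{artanh}h+O(|a|)$. As long as $|\arg X|\le\pi/3$ and $|X|\ge\frac12$, we have $|s|\asymp h+|X|^{-1}$, so $s$ stays in a fixed disc. Then $X=X(0)+x(1+O(|a|))$, and the two conditions on $X$ persist along each ray. The bounds follow from $W=Gk^2/\sinh^2(kX)$.

(ii) For large positive $\re x$, apply (i) after rescaling by a large fixed radius. For large negative $\re x$, $s$ is a holomorphic function of $e^{2\kappa_+x}$. On the remaining compact set, use the analyticity of the flow.
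\end{proof}

\subsection{The Laplace transform}

We work with the coefficient of one spherical harmonic of degree $\ell$ and omit it from the notation. Let $\hat\psi(z,r)=\int e^{-zv}\psi\,dv$, and define $\hat\F$ in the same way. The function $\hat\F$ is entire, and $|\hat\F|\lesssim\|\F\|_n(1+|z|)^{-n}$ for $|\re z|\le1$. The function $\varphi=e^{zx}r\hat\psi$ solves
\begin{equation}\label{ode}
-\varphi_{xx}+(V+z^2)\varphi=e^{zx}f\hat\F/r.
\end{equation}
The homogeneous equation has solutions $\varphi_\pm=e^{\mp zx}w_\pm$, where
\begin{equation}\label{weq}
(Ww_s)_s\pm2zw_s-(\lambda+U)w=0.
\end{equation}
Here $w_+$ is holomorphic in $s$ at the cosmological horizon, $w_-$ is holomorphic at the event horizon, and each equals $1$ at its horizon. By Frobenius' method they are meromorphic in $z$. Their poles are at most simple, and lie at $z=-k\kappa_c$ and $z=-k\kappa_+$ respectively, $k=1,2,\dots$. Along any ray to the cosmological horizon on which $\re\big(z(x'-x)\big)\ge0$,
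\begin{equation}\label{volterra}
w_+(x)=1+\int_x^\infty\frac{1-e^{-2z(x'-x)}}{2z}\,V w_+\,dx'.
\end{equation}
The analogous equation for $w_-$ holds on the real line when $\re z>-\kappa_+$.

Let $\Wr=\varphi_-'\varphi_+-\varphi_-\varphi_+'$, with derivatives taken in $x$. Then
\begin{equation}\label{green}
\hat\psi(z,r)=\frac{e^{-zx}}{r}\int_{r_+}^{r_1}G(x,x')\,\frac{e^{zx'}\hat\F(z,r')}{r'}\,dr',\qquad G(x,x')=\frac{\varphi_-(x_<)\varphi_+(x_>)}{\Wr},
\end{equation}
where $x_<=\min(x,x')$ and $x_>=\max(x,x')$. The operator $-\partial_x^2+V$ is non-negative, because its quadratic form is $\int r^2|(\varphi/r)_x|^2+\lambda W|\varphi|^2$. So $\Wr\ne0$ for $\re z>0$, and
\begin{equation}\label{inverse}
\psi(v,r)=\frac1{2\pi i}\int_{\re z=c}e^{zv}\hat\psi(z,r)\,dz\qquad\text{for every }c>0.
\end{equation}
Formula \eqref{green} continues $\hat\psi$ meromorphically to $\re z>-\kappa_+$, as the solution that is smooth at $r_+$ and outgoing at $r_c$.

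Put $m_\pm=\mp\varphi_\pm'/\varphi_\pm$. For $r_1<R<r_c$ let $x_R=x(R)$. Let $G_D$ and $\hat\psi_D$ be defined like $G$ and $\hat\psi$, with a Dirichlet condition at $R$ in place of the outgoing condition. Since $G-G_D$ is a multiple of $\varphi_-(x)\varphi_-(x')$,
\begin{equation}\label{split}
G(x,x')=G_D(x,x')+\frac{\varphi_-(x)\varphi_-(x')}{\varphi_-(x_R)^2\,(m_-+m_+)(x_R)}.
\end{equation}

The next lemma reduces estimates at the event horizon to estimates in the region $x\ge-C\log\Theta$, where $\Theta=2+\ell+|z|$.

\begin{lemma}\label{lem:horizon}
Let $|\re z|\le\kappa_+/2$, and let $\hat\psi$ be any solution corresponding to \eqref{ode} that is smooth at $r_+$. If $c$ is small and $r_\Theta=r_++c\Theta^{-2}$, then
\[
\sup_{[r_+,r_\Theta]}|\hat\psi|\lesssim|\hat\psi(r_\Theta)|+\sup|\hat\F|.
\]
The constants are independent of $\ell$.
\end{lemma}

\begin{proof}
The function $\phi=r\hat\psi$ satisfies $\partial_r(fe^{2zx}\phi_r)=e^{2zx}(V\phi/f-\hat\F/r)$. Also $|e^{2zx}|\asymp(r-r_+)^{\re z/\kappa_+}$. Integrating from $r_+$ gives $|\phi_r|\lesssim\Theta^2\sup|\phi|+\sup|\hat\F|$. Now integrate from $r_\Theta$ and absorb the first term.
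\end{proof}

\section{The Newman--Penrose law in de Sitter space}\label{sec:NP}

\subsection{The conservation law}

When $M=Q=0$ we write $f_0=1-H^2r^2$ and use the tortoise coordinate $y=H^{-1}\operatorname{artanh}(Hr)$. Then $s=H\coth(Hy)$, $W_0=s^2-H^2$ and $V_0=W_0(\lambda-2H^2/s^2)$. Define
\[
A_j=\partial_y+js,\qquad B=\partial_y+\ell s+H^2/s,
\]
with formal adjoints $A_j^*$ and $B^*$. Using $\partial_ys=-W_0$, one checks the classical factorizations
\begin{align*}
A_j^*A_j&=-\partial_y^2+j(j+1)W_0+j^2H^2,&A_jA_j^*&=-\partial_y^2+j(j-1)W_0+j^2H^2,\\
B^*B&=-\partial_y^2+V_0+(\ell+1)^2H^2,&BB^*&=-\partial_y^2+\ell(\ell-1)W_0+(\ell+1)^2H^2.
\end{align*}
So for a wave $\psi_\ell$ on de Sitter space, $A_1\cdots A_{\ell-1}B(r\psi_\ell)$ solves the free wave equation in $(t,y)$. That is,
\begin{equation}\label{NPlaw}
(\partial_t-\partial_y)\big[(\partial_t+\partial_y)A_1\cdots A_{\ell-1}B(r\psi_\ell)\big]=0.
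\end{equation}
This is the Newman--Penrose law. We use it in adjoint form. Set
\[
E(z,r)=\frac1{c_\ell}\,s\,B^*A_{\ell-1}^*\cdots A_1^*e^{-zy},\qquad c_0=z,\qquad c_\ell=(2\ell-1)!!\quad(\ell\ge1).
\]
Then $rE$ is an outgoing solution of the homogeneous equation \eqref{ode} for de Sitter space. From the definition, $E=e^{-zy}P(z,s)$, where $P$ is a monic polynomial of degree $\ell+1$ in $s$ that is homogeneous in $(s,z,H)$. For $\ell\ge1$ its coefficients are polynomials in $(z,H)$. For $\ell=0$ we have $P=s+H^2/z$. The value of $rP$ at the horizon is
\begin{equation}\label{w0}
w_0(z)=\frac{z+(\ell+1)H}{c_\ell}\prod_{j=1}^{\ell-1}(z+jH).
\end{equation}

\subsection{The failure of the law to first order in the mass}

For the metric \eqref{metric}, put
\[
u_\pm=\varphi_\pm/r,\qquad n_\pm=\mp r^2f\,\partial_ru_\pm/u_\pm.
\]
Then $n_-+n_+=r^2(m_-+m_+)$, and
\begin{equation}\label{riccati}
\partial_rn_\pm=\pm\Big(\frac{n_\pm^2}{r^2f}-\lambda-\frac{z^2r^2}f\Big).
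\end{equation}
Replace $(M,Q)$ by $(aM,aQ)$, and let $\dot n_+$ be the derivative of $n_+$ in $a$ at $a=0$. Write $n_+^0=-r^2f_0E_r/E$ for the value of $n_+$ at $a=0$. For $0<R<1/H$ and $\re z>0$, define
\[
S(z)=\int_R^{1/H}r\Big(E_r^2-\frac{z^2E^2}{f_0^2}\Big)dr.
\]

\begin{proposition}\label{prop:S}
As meromorphic functions of $z$,
\begin{equation}\label{ndot}
\dot n_+(R)=-2M\,S(z)/E(z,R)^2.
\end{equation}
Moreover $S=S_\reg+S_\sing$, where, with $y_R=y(R)$,
\begin{equation}\label{Ssing}
S_\sing(z)=q(z)\sum_{k\ge1}\frac{He^{-2(z+kH)y_R}}{z+kH},\qquad q(z)=\frac{2(-1)^{\ell+1}}{((2\ell-1)!!)^2}H^{2\ell+2}\pi_\ell(z/H).
\end{equation}
The function $S_\reg$ is holomorphic for $z\ne0$. It is $O(R^{-2\ell-2})$ when $H/4\le|z|\le1/(8R)$.
\end{proposition}

\begin{proof}
Differentiate \eqref{riccati} in $a$, using $\dot f=-2M/r$. This gives the balance law
\[
\partial_r(E^2\dot n_+)=2Mr\big(E_r^2-z^2E^2/f_0^2\big).
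\]
For $\re z>0$, the function $n_+$ is holomorphic in $(r,a)$ near $(1/H,0)$, and $E\to0$ at the horizon. Integrating gives \eqref{ndot}. Both sides continue meromorphically in $z$.

In the variable $y$ we have $S=\int_{y_R}^\infty J\,dy$, where
\[
J=\frac r{f_0}(E_y^2-z^2E^2)=e^{-2zy}\,sP_s\,(W_0P_s+2zP).
\]
Thus $e^{2zy}J$ is a homogeneous polynomial of degree $2\ell+3$ in $(s,z,H)$, also for $\ell=0$. We lower the powers of $s$ by means of
\[
\partial_y(e^{-2zy}s^k)=-e^{-2zy}\big(ks^{k+1}+2zs^k-kH^2s^{k-1}\big).
\]
This yields
\[
J=\partial_y\big(e^{-2zy}P_1\big)+e^{-2zy}\big(q\,s+q_0\big),
\]
with homogeneous polynomials $P_1(s,z,H)$, $q(z,H)$ and $q_0(z,H)$. Insert $s=H+2H\sum_{k\ge1}e^{-2kHy}$ and integrate. We obtain the series in \eqref{Ssing} and
\[
S_\reg=e^{-2zy_R}\Big(\frac{Hq+q_0}{2z}-P_1\big|_{s=1/R}\Big).
\]
The bound for $S_\reg$ follows from homogeneity.

It remains to compute $q$, which is the residue of $J\,dy$ at $y=0$. Let $J[\cdot,\cdot]$ be the symmetric bilinear form with $J[E,E]=J$. Put $\tilde E=E(-z,\cdot)=e^{zy}\tilde P$. By construction $\tilde E(y)=(-1)^{\ell+1}E(-y)$, so $E+\tilde E$ and $E-\tilde E$ have opposite parities. Since $r/f_0$ is odd, $J[E+\tilde E,E-\tilde E]$ is even in $y$ and has no residue. Also $E-\tilde E$ is a solution whose $r^{-\ell-1}$ coefficient vanishes, so it is regular at $r=0$. Hence $q$ is also the residue of $J[E,\tilde E]\,dy$.

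The Wronskian
\[
\mathcal W=r^2f_0(E_r\tilde E-E\tilde E_r)=r^2\big[f_0(P_r\tilde P-P\tilde P_r)-2zP\tilde P\big]
\]
is constant. Its value at the horizon is $-2zw_0(z)w_0(-z)$. Expanding the product gives
\[
J[E,\tilde E]\,dy=\Big(rP_r\tilde P_r+\frac{z\mathcal W}{rf_0^2}\Big)dr.
\]
The first term contains only the powers $r^{-j}$ with $j\ge3$. So $q=z\mathcal W=-2z^2w_0(z)w_0(-z)$. By \eqref{w0}, this is the polynomial in \eqref{Ssing}.
\end{proof}

\section{The time integral}\label{sec:time}

We now identify the constants \eqref{defI}. Let $H=0$. The time integral of \cite{AAG18} is $\psi^{(1)}=-\int_v^\infty\psi$. Before the source acts, it equals $-\hat\psi(0,\cdot)$. This is the solution $\Psi$ of
\[
(r^2D\Psi')'-\lambda\Psi=\hat\F(0,r)
\]
that is regular at the event horizon and decays at infinity.

\begin{proposition}\label{prop:time}
As $r\to\infty$,
\[
\Psi=-\frac{I_\ell}{2\ell+1}\Big(\frac1{Mr^{\ell+1}}+\frac{\ell+1}{r^{\ell+2}}+O(r^{-\ell-3})\Big).
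\]
In particular, for $\ell=0$ we have $I_0=\lim_{r\to\infty}r^2\partial_r(r\Psi)$.
\end{proposition}

\begin{proof}
The homogeneous equation is Legendre's equation in $(r-M)/\sqrt{M^2-Q^2}$. Its decaying solution is $Y=(r-M)^{-\ell-1}(1+O(r^{-2}))$, and $r^2D(Z_\ell'Y-Z_\ell Y')=2\ell+1$. For $r\ge r_1$, variation of constants gives $\Psi=-(2\ell+1)^{-1}Y\int Z_\ell\hat\F(0,r')\,dr'$. Now expand $Y$.
\end{proof}

Thus $I_0$ is the time-inverted Newman--Penrose constant $I_0^{(1)}$ of \cite{AAG18}, and $I_\ell$ is its analogue for higher modes; compare \cite{AAGprice}. For $H>0$ the spherical mean has no time integral, because $\psi\to\psi_\infty$. However, the integral against $Z_\ell$ in the proof above still makes sense, and it enters our argument in \eqref{pairing} below.

\section{Low frequency estimates for a fixed mode}\label{sec:low}

Fix $\ell$, write $p=p_\ell$, and normalize $\|\F\|_n=1$ with $n$ large. Put
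\[
K=p+2,\qquad\D_k=\{|z+kH|<H/4\},\qquad\Z=\big\{\re z\ge-KH-\tfrac1{10}|\im z|\big\}\setminus\bigcup_{k\ge0}\D_k.
\]
We choose $\delta>0$ small and then $R_0$ large, both depending on $\ell$. In this section we always assume
\begin{equation}\label{adm}
R\ge R_0,\qquad|z|R\le\delta,\qquad HR\le4\delta.
\end{equation}
Let $Z^0(z,r)$ be the de Sitter solution that is regular at $r=0$. It equals $r^\ell$ times an analytic function of $(z^2r^2,H^2r^2)$ with value $1$ at the origin. Put $n_-^0=r^2f_0Z^0_r/Z^0$. If $|z|\ge H/4$, then at $r=R$
\begin{equation}\label{dSsize}
E=R^{-\ell-1}(1+O(\delta)),\qquad n_+^0=R(\ell+1+O(\delta)),\qquad Z^0E\,(n_-^0+n_+^0)=2\ell+1.
\end{equation}
The last identity says that the Wronskian of $Z^0$ and $E$ equals its limit at $r=0$.

\subsection{The near region}

Let $u$ be the constant multiple of $u_-$ that equals $Z_\ell$ when $z=H=0$.

\begin{lemma}\label{lem:near}
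We have $e^{-zx}u=Z_\ell+O(1/R)$ on $[r_+,r_1]$, and
\[
u(R)=Z^0(R)\big(1+O(R^{-1}\log R)\big),\qquad n_-(R)=n_-^0(R)+O(1).
\]
The function $\hat\psi_D$ is holomorphic in $|z|\le\delta/R$ and is $O(R^C)$ on $[r_+,r_1]$.
\end{lemma}

\begin{proof}
Fix a large $r_2\ge r_1$. Frobenius solutions depend smoothly on $(z,H^2)$, so $e^{-zx}u=Z_\ell+O(1/R)$ in $C^1[r_+,r_2]$. On $[r_2,R]$, by \eqref{riccati}, the function $\nu=n_-/r$ satisfies
\begin{equation}\label{nu}
r\nu'=\lambda+z^2r^2/f-\nu-\nu^2/f.
\end{equation}
We compare it with two model solutions. The function $\nu^S=rDZ_\ell'/Z_\ell=\ell+O(1/r)$ solves \eqref{nu} with $(z,f)$ replaced by $(0,D)$. The function $\nu^0=n_-^0/r=\ell+O(\delta^2r^2/R^2)$ solves it with $f$ replaced by $f_0$.

Put $\tilde\nu=\nu^S+\nu^0-\ell$, and note that $f=D+f_0-1$. When $\tilde\nu$ is inserted in \eqref{nu}, only products of the two perturbations survive. So the error is $O(r^{-1}\cdot r^2/R^2)=O(1/R)$. The difference $d=\nu-\tilde\nu$ therefore satisfies
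\[
rd'=-\Big(1+\frac{\nu+\tilde\nu}f\Big)d+O(1/R),\qquad d(r_2)=O(1/R).
\]
The bracket has real part at least $\frac12$ as long as $d$ is small. Hence $d=O(1/R)$ on $[r_2,R]$, which gives the estimate for $n_-$. In the same way,
\[
r(\log u)'=\nu/f=\nu^S/D+\nu^0/f_0-\ell+O(1/R).
\]
Integrating gives $u(R)=Z_\ell(R)Z^0(R)R^{-\ell}(1+O(R^{-1}\log R))$, and $Z_\ell(R)R^{-\ell}=1+O(1/R)$.

Finally, let $\hat\psi_1$ be the solution of the inhomogeneous equation that is smooth at $r_+$ and vanishes there. It is holomorphic in $z$. By Gr\"onwall's inequality in $\log r$, it is $O(R^C)$ on $[r_+,R]$. We obtain $\hat\psi_D$ by subtracting a multiple of $e^{-zx}u$, whose modulus at $R$ is bounded below.
\end{proof}

\subsection{The far region}

\begin{lemma}\label{lem:far}
For $z\in\Z$ we have $|S(z)|\lesssim R^{-2\ell-2}$ and
\[
n_+(R)=n_+^0(R)-2M\,S(z)/E(R)^2+O(1/R).
\]
\end{lemma}

\begin{proof}
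Replace $(M,Q)$ by $(aM,aQ)$ with complex $a$. We show that $n_+(R)$ is holomorphic and $O(R)$ for $|a|\le\epsilon_0R$, where $\epsilon_0>0$ is fixed. Cauchy's estimates then give $\dot n_+=O(1)$ and $n_+=n_+^0+\dot n_++O(1/R)$ at $a=1$. The lemma follows from \eqref{ndot} and \eqref{dSsize}.

Let $R_*=\delta/|z|\ge R$, and rescale so that $R_*=1$. The new parameters are $h=HR_*\le4\delta$, $\zeta=zR_*$ with $|\zeta|=\delta$, and $a/R_*$. We claim that $w_+$ and $\partial_xw_+$ at the point $s=1$ are holomorphic and bounded for small $a/R_*$, uniformly in $h$ and $\zeta$. There are two cases.
\begin{itemize}
\item Suppose $|z|\le20KH$. Then $(h,\zeta)$ ranges over a compact set with $h>0$. Since $z\in\Z$, it stays away from the poles $-k\kappa_c$. The claim follows from the analytic dependence of Frobenius solutions on parameters.
\item Suppose $|z|\ge20KH$. Then $|\arg z|\le3\pi/4$. So \eqref{volterra} holds along a ray in the sector of Lemma \ref{lem:complex}(i). On that ray $\int|V|\,|dx|\lesssim1$. The claim follows by iterating \eqref{volterra}.
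\end{itemize}

At $a=0$ we have $w_+=rP/w_0(z)$, whose modulus at $s=1$ is bounded below. By Cauchy's estimates and \eqref{dSsize}, if $\epsilon_0$ is small then $\nu=n_+/r$ satisfies $|\nu-\ell-1|\le\frac14$ at $r=R_*$. On $[R,R_*]$, equation \eqref{riccati} for $d=\nu-\ell-1$ reads
\[
rd'=(2\ell+1)d+d^2+O(\epsilon_0+\delta^2).
\]
The disc $|d|\le\frac14$ is invariant as $r$ decreases. So $n_+(R)$ is holomorphic in $a$ and $O(R)$.
\end{proof}

\subsection{Matching}

\begin{proposition}\label{prop:match}
Let $z\in\Z$ satisfy \eqref{adm}. Then $\Wr\ne0$, $|S_\sing|\lesssim R^{-2\ell-2}$, and, uniformly on $[r_+,r_1]$,
\begin{equation}\label{expansion}
\hat\psi=\hat\psi_\reg+\frac{2I_\ell Z_\ell(r)}{(2\ell+1)^2}\,S_\sing(z)+O(R^{-2\ell-3}\log R).
\end{equation}
Here $\hat\psi_\reg$ is holomorphic and $O(R^C)$ on the whole annulus $H/4\le|z|\le\delta/R$.
\end{proposition}

\begin{proof}
The bound for $S_\sing$ follows from those for $S$ and $S_\reg$. On the annulus, $n_-+n_+^0$ is holomorphic, and it is close to $(2\ell+1)R$ in the relative sense. By Lemma \ref{lem:far}, for $z\in\Z$ we have $n_-+n_+\ne0$, hence $\Wr\neq0$, and
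\[
\frac1{n_-+n_+}=\frac1{n_-+n_+^0}+\frac{2MS}{E^2(n_-+n_+^0)^2}+O(R^{-3})\qquad\text{at }r=R.
\]
By \eqref{green} and \eqref{split},
\begin{equation}\label{pairing}
\hat\psi=\hat\psi_D+\frac{e^{-zx}u(r)\,\Pi(z)}{u(R)^2(n_-+n_+)},\qquad\Pi(z)=\int_{r_+}^{r_1}e^{zx'}u\,\hat\F\,dr'=\frac{I_\ell}M+O(1/R).
\end{equation}
The last equality uses Lemma \ref{lem:near} and the fact that $x'$ is only logarithmically singular at $r_+$.

Insert the expansion of $1/(n_-+n_+)$. Since $|u(R)|\asymp R^\ell$, the error term contributes $O(R^{-2\ell-3})$. The coefficient of $S$ is holomorphic on the annulus. By Lemma \ref{lem:near} and \eqref{dSsize}, it equals
\[
\frac{2M\,e^{-zx}u(r)\,\Pi(z)}{\big(u(R)E(R)(n_-+n_+^0)\big)^2}=\frac{2I_\ell Z_\ell(r)}{(2\ell+1)^2}+O(R^{-1}\log R).
\]
We collect $\hat\psi_D$, the term with $1/(n_-+n_+^0)$, and the term with $S_\reg$ into $\hat\psi_\reg$.
\end{proof}

For brevity, put
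\[
t_k=\frac{4(-1)^{\ell+1}\pi_\ell(k)}{((2\ell+1)!!)^2},\qquad\text{so that}\qquad T_\ell(\tau)=\sum_{k\ge p}t_ke^{-k\tau}.
\]
By \eqref{Ssing}, the second term in \eqref{expansion} has residue $I_\ell Z_\ell H^{2\ell+3}t_k$ at $z=-kH$.

\subsection{The first quasinormal mode}

\begin{proposition}\label{prop:pole}
In $\D_0\cup\dots\cup\D_p$, the function $\hat\psi$ has at most the following poles.
\begin{enumerate}
\item If $\ell=0$, a simple pole at $z=0$, with residue $\psi_\infty$.
\item A simple pole at a real point $-ph_\ell$ that is independent of $\F$. Here $h_\ell=H+O(H^2)$, and the residue is $I_\ell Z_\ell H^{2\ell+3}t_p+O(H^{2\ell+4}\log(1/H))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R=\delta/((K+1)H)$ and $0\le k\le p$. On $\partial\D_k\subset\Z$, analytic dependence on the mass gives $w_+(R)=RP\,w_0(z)^{-1}(1+O(H))$. Lemma \ref{lem:far} gives $n_-+n_+=(n_-+n_+^0)(1+O(H))$. Hence
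\begin{equation}\label{wind}
\Wr=\frac{g_0(z)}{w_0(z)}\,(1+O(H)),\qquad g_0=\varphi_-(x_R)\,e^{-zx_R}\,R^{-1}P\,(n_-+n_+^0).
\end{equation}
By Lemma \ref{lem:near} and \eqref{dSsize}, $g_0$ has winding number zero around $\partial\D_k$. For $k\ge1$ it is holomorphic and has no zeros in $\D_k$.

For $k\ge1$, the function $(z+k\kappa_c)\varphi_+$ is holomorphic in $\D_k$. So the poles of $\hat\psi$ in $\D_k$ are among the zeros of $(z+k\kappa_c)\Wr$. By the argument principle, the number of these zeros is $1$ minus the order of $w_0$ at $-kH$. By \eqref{w0}, this is $0$ for $1\le k<p$ and $1$ for $k=p$. In $\D_0$, the function $\Wr$ has no zero if $\ell\ge1$, and it has one zero if $\ell=0$.

The zero $z_*$ in $\D_p$ is real, by symmetry under conjugation. By \eqref{wind},
\[
z_*+p\kappa_c=\frac1{2\pi i}\oint_{\partial\D_p}z\,d\log\Wr=O(H^2).
\]
We define $h_\ell=-z_*/p$. Integrating \eqref{expansion} over $\partial\D_p$ gives the residue.

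Finally, let $\ell=0$. At $z=0$ both $u_\pm$ are constant. Expanding \eqref{weq} to first order in $z$ gives $n_-=zr_+^2+O(z^2)$ and $n_+=zr_c^2+O(z^2)$. So the zero in $\D_0$ is $z=0$, and the residue is $(r_+^2+r_c^2)^{-1}\int\hat\F(0,r)\,dr=\psi_\infty$.
\end{proof}

\section{Asymptotics I: A fixed mode}\label{sec:I}

We keep the notation of Section \ref{sec:low} and put $\omega_0=\delta/R_0$.

\begin{lemma}\label{lem:mid}
There is $c_1\in(0,\omega_0/2)$ such that $\hat\psi$ is holomorphic and $O((1+|z|)^{-2})$ for $|\im z|\ge\omega_0/2$ and $|\re z|\le c_1$, uniformly on $[r_+,r_1]$.
\end{lemma}

\begin{proof}
Consider a thin strip around $\{\re z=0,\ |\im z|\ge\omega_0/4\}$. Use \eqref{volterra} on rays from a large fixed radius, and its real analogue for $w_-$. At that radius $w_\pm$ and $\partial_xw_\pm$ are bounded, uniformly in $H$. So $\Wr/z$ is holomorphic and bounded in the strip.

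For imaginary $z$, write $\varphi_-=\alpha\varphi_++\beta\overline{\varphi_+}$. Conservation of $\im(\varphi_-'\overline{\varphi_-})$ gives $|\beta|^2-|\alpha|^2=1$. Hence $|\Wr|=2|z||\beta|\ge2|z|$. By Cauchy's estimates, $|\Wr|\ge|z|$ in a thinner strip.

For $r\le r_1$, variation of constants gives $|\varphi_\pm(x)|\lesssim e^{|\re z||x|}$. Since $dr'\asymp e^{2\kappa_+x'}dx'$ near the event horizon, \eqref{green} and Lemma \ref{lem:horizon} show that $|\hat\psi|\lesssim(1+|z|)^C\sup|\hat\F|$. The rapid decay of $\hat\F$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
For a small fixed $c_2>0$, let
\[
\Gamma=\big\{\re z=-(p+\tfrac12)H-c_2\min(|\im z|,1)\big\},
\]
oriented upwards. The part of $\Gamma$ with $|z|\le\omega_0$ lies in $\Z$. The rest lies in the region of Lemma \ref{lem:mid}. We shift the contour in \eqref{inverse} to $\Gamma$. By Propositions \ref{prop:match} and \ref{prop:pole}, and Lemma \ref{lem:mid},
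\begin{equation}\label{shift}
\psi_\ell=\delta_{\ell0}\psi_\infty+\Big(I_\ell Z_\ell H^{2\ell+3}t_p+O\big(H^{2\ell+4}\log(1/H)\big)\Big)e^{-ph_\ell v}+\frac1{2\pi i}\int_\Gamma e^{zv}\hat\psi\,dz.
\end{equation}

Put $R=\mu^{\epsilon'-1}$ with $\epsilon'=\epsilon/(4\ell+8)$. For small $\mu$ we have $R\ge R_0$, $HR\le\mu^{\epsilon'}$ and $v/R\ge\mu^{-\epsilon'}$. We call a term \emph{negligible} if it is $O(R^Ce^{-cv/R}e^{-(p+1/2)Hv})$. Such a term is $O(\mu^Ne^{-(p+1/2)Hv})$ for every $N$.

On the part of $\Gamma$ with $|z|\ge\delta/R$, we have $\re z\le-(p+\frac12)H-c/R$. There $|\hat\psi|\lesssim R^C(1+|z|)^{-2}$. This follows from Lemma \ref{lem:mid}, and from Proposition \ref{prop:match} applied with the radius $\delta/|z|$. So this part is negligible.

On the remaining part of $\Gamma$ we insert \eqref{expansion} and treat its three terms in turn.

For $\hat\psi_\reg$, move the contour to the left arc of the circle $|z|=\delta/R$. The result is negligible.

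The error term contributes
\[
O\big(v^{-1}R^{-2\ell-3}\log R\;e^{-(p+1/2)Hv}\big)=O\big(\mu^{2\ell+4-\epsilon}e^{-(p+1/2)Hv}\big).
\]

For $S_\sing$, extend the contour to the full wedge $\re z=-(p+\frac12)H-c_2|\im z|$. On the added part, $|z+kH|\gtrsim1/R$, so \eqref{Ssing} gives $|S_\sing|\lesssim|z|^{2\ell+2}|e^{-2zy_R}|$. Since $2y_R\le v/2$, the added part is negligible. We now integrate the series \eqref{Ssing} term by term, closing the contour to the left. The result is
\[
I_\ell Z_\ell H^{2\ell+3}\sum_{k>p}t_ke^{-kHv}.
\]

It remains to replace $H$ by $h_\ell$ in these exponents. Since $|t_k|\lesssim k^{2\ell+2}$, the cost is at most
\[
CH^{2\ell+3}\sum_{k>p}k^{2\ell+3}H^2v\,e^{-k(1-CH)Hv}\lesssim H\mu^{2\ell+3}e^{-ph_\ell v}.
\]
To see the last inequality, treat the cases $Hv\le1$ and $Hv\ge1$ separately. As $ph_\ell\le(p+\frac12)H$, these estimates and \eqref{shift} prove \eqref{modeest}.
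\end{proof}

\section{Asymptotics II: Solutions without symmetry}\label{sec:II}

In this section $\ell\ge\ell_0$ is large and all constants are independent of $\ell$. We write $z=-\gamma-i\omega$. By conjugation symmetry we may assume $\omega\ge0$. Put $x_1=x(r_1)$.

\subsection{A contour through the turning points}

Let $\omega>0$. If $\omega^2<\lambda W(0)$, let $x_-<0<x_+$ be the solutions of $\lambda W(x)=\omega^2$. Otherwise let $x_\pm=0$. Put $L=r(x_+)$. Then
\begin{equation}\label{L}
L\lesssim\min(1/H,\,1+\ell/\omega),\qquad W(x_\pm)\le\min(\omega^2/\lambda,\,L^{-2}).
\end{equation}
For a small fixed $\theta>0$, let $\mathcal C$ consist of the segment $[x_-,x_+]$ and the two rays $x_\pm\pm(1+i\theta)\xi$, $\xi\ge0$. Let $d$ be the distance from $\re x$ to $\{x_-,x_+\}$.

\begin{lemma}\label{lem:sector}
On the rays, $|W|\le W(x_+)$ and $-\theta/2\le\arg(\omega^2-\lambda W)\le\pi/2$. On all of $\mathcal C$,
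\begin{equation}\label{lower}
|\lambda W-\omega^2|\gtrsim\omega^2\min(1,d^2,d/L).
\end{equation}
The bound \eqref{lower} also holds on the real line.
\end{lemma}

\begin{proof}
For real $x$, let $A_0(x)$ be the integral of $b$ between $x$ and the point $x_\pm$ on the same side of $0$. We claim that $A_0\gtrsim\min(1,d^2,d/L)$. On the left, and on the right if $x_+\le2$, \eqref{b} gives $A_0\gtrsim\min(1,d^2)$. On the right with $x_+\ge2$, it gives $A_0\gtrsim d/(L+d)$. This proves the claim, and hence \eqref{lower} for real $x$.

On a ray, write $W(x)=W(x_\pm)e^{-A}$ and $x_r=\re x$. We expand $\log W$ along the vertical segment from $x_r$ to $x$. We have $\partial_x^2\log W=WW_{ss}$ and $\xi\le|x_r|$. By Lemma \ref{lem:complex}(ii) and \eqref{b}, $\xi|WW_{ss}|\lesssim b(x_r)$ on this segment. Hence
\[
A=A_0(x_r)+\theta\xi\,b(x_r)\,(i+O(\theta)).
\]
Also $\xi b(x_r)\lesssim A_0(x_r)$, because $b\gtrsim b(x_r)$ on the outer half of the interval between $x_\pm$ and $x_r$. Thus $\re A\ge A_0/2$ and $0\le\im A\lesssim\theta\re A$.

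If $\im A\le\pi/2$, then $1-e^{-A}$ lies in the closed first quadrant. Otherwise $\re A\gtrsim1/\theta$, and so $|\arg(1-e^{-A})|\le\theta/2$ for small $\theta$. In both cases $|1-e^{-A}|\gtrsim\min(1,A_0)$. The lemma now follows from
\[
\omega^2-\lambda W=\big(\omega^2-\lambda W(x_\pm)\big)+\lambda W(x_\pm)(1-e^{-A}),
\]
since the first bracket is non-negative.
\end{proof}

\subsection{Estimates away from zero frequency}

Put $\beta=\pi/2-\theta/8$ and $k^2=\min\big(\omega^2,\,\omega,\,(\omega^2/L)^{2/3}\big)$. We parametrize $\mathcal C$ by $\eta=\re x$.

\begin{proposition}\label{prop:ray}
Given $K$, there are constants $K'$ and $c_3>0$ such that the following holds for large $\ell$, small $H$ and
\begin{equation}\label{region}
\omega\ge K'H,\qquad|\gamma|\le KH+c_3\min(1,\omega/\ell).
\end{equation}
For every $x\in[x_-,x_+]$,
\begin{equation}\label{coercive}
\re\big(e^{i\beta}m_\pm(x)\big)|\varphi_\pm(x)|^2\gtrsim\int_{\pm(\eta-x)>0}|\partial_\eta\varphi_\pm|^2+\big(|\lambda W-\omega^2|+k^2\big)|\varphi_\pm|^2\,d\eta.
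\end{equation}
Moreover $\Wr\neq0$, and
\begin{equation}\label{polybound}
\sup_{[r_+,r_1]}|\hat\psi|\lesssim\big(\Theta/\min(1,\omega)\big)^C\sup|\hat\F|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The size of $k$.} We have $k^2/\omega=\min(\omega,1,(\omega/L^2)^{1/3})$. By \eqref{L}, the last entry is bounded below by a multiple of $(\omega H^2)^{1/3}$, and also by a multiple of $\min(1,\omega/\ell)$. So \eqref{region} makes $|\gamma|\omega/k^2$ as small as we like, provided $K'$ is large and $c_3$ and $H$ are small. From \eqref{L} we also get
\begin{equation}\label{ksize}
k\gtrsim\min(1,\omega)/\ell,\qquad W(x_+)\lesssim\lambda^{-1/2}k^2.
\end{equation}

\emph{Coercivity.} The functions $\varphi_\pm$ decay exponentially along their rays, since $\re(z(1+i\theta))=\theta\omega-\gamma>0$. Let $\alpha=dx/d\eta\in\{1,1+i\theta\}$. Multiply the equation by $\overline{\varphi_\pm}$ and integrate along $\mathcal C$. This gives
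\[
\mp\varphi_\pm'(x)\overline{\varphi_\pm(x)}=\int_{\pm(\eta-x)>0}\alpha^{-1}|\partial_\eta\varphi_\pm|^2+\alpha(V+z^2)|\varphi_\pm|^2\,d\eta.
\]
Here $V+z^2=\lambda W-\omega^2+O(|W|+|\gamma|\omega)$. By Lemma \ref{lem:sector}, the arguments of $\alpha^{-1}$ and of $\alpha(\lambda W-\omega^2)$ lie in $[-\pi+\theta/4,0]$. After multiplication by $e^{i\beta}$, their real parts are therefore comparable to their moduli.

By \eqref{lower} and the choice of $k$, we have $|\lambda W-\omega^2|\gtrsim k^2$ wherever $d\ge1/k$. This set fills more than half of every interval of length $10/k$. Poincar\'e's inequality on such intervals gives
\[
k^2\int|\varphi_\pm|^2\lesssim\int|\partial_\eta\varphi_\pm|^2+|\lambda W-\omega^2||\varphi_\pm|^2.
\]
On $\mathcal C$ we have $|W|\le\lambda^{-1}|\lambda W-\omega^2|+W(x_+)$. By \eqref{ksize}, the error terms can now be absorbed. This proves $\varphi_\pm(x)\neq0$ and \eqref{coercive}.

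The right side of \eqref{coercive} controls $k\sup|\varphi_\pm|^2$, the supremum being over the range of integration. Thus $\re(e^{i\beta}m_\pm)\gtrsim k$, and so $\Wr\ne0$. We also get $\sup|\varphi_\pm|^2\lesssim k^{-1}|m_\pm(x)||\varphi_\pm(x)|^2$. The equation gives $|\varphi_\pm'(x)|\lesssim\Theta\sup|\varphi_\pm|$. Combining the last two bounds,
\begin{equation}\label{mbounds}
|m_-+m_+|\gtrsim k,\qquad|m_\pm|\lesssim\Theta^2/k,\qquad\sup|\varphi_\pm|\lesssim(\Theta/k)|\varphi_\pm(x)|.
\end{equation}

\emph{Growth outside the turning points.} Let $\varphi$ be any homogeneous solution. Consider real $x\le x_1$ outside $[x_-,x_+]$. If $x>x_+$ occurs, then $L\lesssim1$. For a small fixed $\delta_1$, put
\[
\Omega_0=\delta_1\min(1,\omega)^2,\qquad\Omega=\omega^2-\lambda W+\Omega_0,\qquad\mathcal E=|\varphi'|^2+\Omega|\varphi|^2.
\]
Then
\[
|\mathcal E'|\le\Big(\frac{|\Omega'|}\Omega+C\,\frac{\Omega_0+|\gamma|\omega+W}{\sqrt\Omega}\Big)\mathcal E.
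\]
On each side, $\Omega$ is monotone, and $\Omega\gtrsim\omega^2\min(1,d^2)+\Omega_0$ by \eqref{lower}. Also $\int W\,dx\lesssim W(x_+)\lesssim\min(1,\omega^2)$. So the integral of the bracket from $x_\pm$ to $x$ is at most $C_{\delta_1}\log\Theta+C(\delta_1+|\gamma|)d$. For small $\delta_1$ and $|\gamma|$, we obtain
\begin{equation}\label{growth}
(|\varphi|+|\varphi'|)(x)\lesssim(\Theta/k)^Ce^{\kappa_+|x|/4}\,(|\varphi|+|\varphi'|)(x_\pm).
\end{equation}

\emph{Conclusion.} Given $x,x'\le x_1$, let $x_0$ be a point of $[x_-,x_+]$ nearest to the interval $[x_<,x_>]$. Then
\[
G(x,x')=\frac{\varphi_-(x_<)}{\varphi_-(x_0)}\cdot\frac{\varphi_+(x_>)}{\varphi_+(x_0)}\cdot\frac1{(m_-+m_+)(x_0)}.
\]
By \eqref{mbounds} and \eqref{growth}, $|G|\lesssim(\Theta/k)^Ce^{\kappa_+(|x|+|x'|)/4}$. Now \eqref{polybound} follows from \eqref{green}, Lemma \ref{lem:horizon} and \eqref{ksize}.
\end{proof}

\subsection{Estimates near zero frequency}

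From now on we divide $w_+$ by $\Gamma(1+z/\kappa_c)$. This makes it entire in $z$ and does not change $G$ or $m_+$.

\begin{lemma}\label{lem:bessel}
Let $K''\ge1$, and let $\tau_0$ be sufficiently large, depending on $K''$. Consider either horizon, with surface gravity $\kappa$, and let $|z|\le K''\kappa$. For all large $\ell$, there is a point $x_\pm^0$ near that horizon at which $\lambda W/\kappa^2\in[\tau_0/2,2\tau_0]$ and
\[
|m_\pm-\kappa\sqrt{\tau_0}|\le\tfrac12\kappa\sqrt{\tau_0}.
\]
The point $x^0_\pm$ does not depend on $z$.
\end{lemma}

\begin{proof}
We treat the cosmological horizon; the other case is the same. Put $s=1/r_c+\kappa\tau/(2\lambda)$ and $\zeta=z/\kappa$. Then $\lambda W=\kappa^2\tau(1+O(\tau/\lambda))$. As $\ell\to\infty$, equation \eqref{weq} converges to
\[
(\tau w_\tau)_\tau+\zeta w_\tau-w/4=0,
\]
locally uniformly in $\tau\in\mathbb C$ and uniformly in $H$. The normalized Frobenius solution converges to $(\tau/4)^{-\zeta/2}I_\zeta(\sqrt\tau)$, where $I_\zeta$ is the modified Bessel function. This is immediate for $\zeta$ away from the negative integers, and it follows for all $|\zeta|\le K''$ from the maximum principle. Hence $m_+/\kappa\to\sqrt\tau\,I_\zeta'(\sqrt\tau)/I_\zeta(\sqrt\tau)$. The quotient $I_\zeta'/I_\zeta$ tends to $1$ as $\tau\to\infty$, uniformly for $|\zeta|\le K''$. Take $x_+^0$ to be the point $\tau=\tau_0$.
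\end{proof}

Choose $K''$ so that the disc $|z|\le K''\kappa_c$ contains all $z$ with $\omega\le K'H$ and $|\gamma|\le KH+c_3\omega$. Take $\tau_0\ge16K''^2$. For $z$ in this disc, $\re(V+z^2)\ge\lambda W/2$ on $[x_-^0,x_+^0]$. For $x$ in this interval, Lemma \ref{lem:bessel} and integration by parts give
\begin{equation}\label{realcoercive}
\re\big(m_\pm(x)\big)|\varphi_\pm(x)|^2>\Big|\int_x^{x_\pm^0}|\varphi_\pm'|^2+\tfrac12\lambda W|\varphi_\pm|^2\,dx'\Big|.
\end{equation}
In particular, $\Wr\ne0$ in the disc. Together with Proposition \ref{prop:ray}, this shows that $\hat\psi$ is holomorphic on and to the right of
\[
\Gamma_\ell=\big\{\re z=-KH-c_3\min(1,|\im z|/\ell)\big\}.
\]

\begin{proposition}\label{prop:highlow}
Let $N_1>0$, and let $\ell\ge\ell_0(K,N_1)$. Let $R$ be large and $HR$ small. Then $\hat\psi_D$ is holomorphic in $|z|\le1/R$, and on $[r_+,r_1]$ we have $|\hat\psi_D|\lesssim\ell^CR\sup|\hat\F|$. If moreover $z\in\Gamma_\ell$, then
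\[
|\hat\psi-\hat\psi_D|\lesssim\ell^CR^{1-N_1}\sup|\hat\F|.
\]
\end{proposition}

\begin{proof}
Normalize $\varphi_-(x_-^0)=1$. To the left of $x_-^0$ we have $|V|\lesssim e^{2\kappa_+(x-x_-^0)}$. There, by variation of constants, every homogeneous solution is bounded by $Ce^{\kappa_+|x|/4}$ times its Cauchy data at $x_-^0$.

On $[x_-^0,x_R]$ we have $\re(V+z^2)\ge\lambda W/2$. So $Y=|\varphi_-|^2$ satisfies $Y''\ge\lambda WY$, and $Y'(x_-^0)>0$ by Lemma \ref{lem:bessel}. Hence $Y$ is increasing. On $[x_1,x_R]$ we have $W\gtrsim x^{-2}$. For large $\ell$, comparison with an Euler equation gives
\begin{equation}\label{tunnel}
Y(x_R)\gtrsim R^{N_1}Y(x_1).
\end{equation}

We have $G_D=\varphi_-(x_<)\varphi_D(x_>)$, where $\varphi_D=\varphi_-\int_x^{x_R}\varphi_-^{-2}$ on $[x_-^0,x_R]$. Since $|\varphi_-|$ is increasing, $|G_D|\le x_R-x_-^0\lesssim R+\log\ell$ on this interval. The Cauchy data of $\varphi_D$ at $x_-^0$ obey the same bound. Now \eqref{green} and Lemma \ref{lem:horizon} give the claim for $\hat\psi_D$.

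Finally, let $z\in\Gamma_\ell$ and $|z|\le1/R$. Then \eqref{coercive} or \eqref{realcoercive} applies at $x_R$. On $[x_R-R/4,x_R]$ we have $\lambda W-\omega^2\gtrsim R^{-2}$. So the right side of either inequality for $\varphi_-$ is at least $cR^{-1}|\varphi_-(x_R)|^2$, while the one for $\varphi_+$ is non-negative. Therefore $|m_-+m_+|(x_R)\gtrsim1/R$. The last claim follows from \eqref{split}, \eqref{tunnel} and Lemma \ref{lem:horizon}.
\end{proof}

\subsection{Summation over the modes}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $R=\mu^{-1/2}$, so that $v/R\ge R$ and $HR\le\mu^{1/2}$. Take $N_1=2N+1$. Shift the contour in \eqref{inverse} to $\Gamma_\ell$. This is allowed by \eqref{polybound} and the rapid decay of $\hat\F$.

On the part of $\Gamma_\ell$ with $|z|\ge1/R$ we have $\omega\ge1/(2R)\ge K'H$. There \eqref{polybound} gives $|\hat\psi|\lesssim(\Theta R)^C\sup|\hat\F|$. Also, for every $N_2$,
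\[
|e^{zv}|\le e^{-KHv}e^{-cR/\ell}\lesssim(\ell/R)^{N_2}e^{-KHv}.
\]

On the remaining part we write $\hat\psi=\hat\psi_D+(\hat\psi-\hat\psi_D)$ and use Proposition \ref{prop:highlow}. For $\hat\psi_D$, we move the contour to the left arc of $|z|=1/R$, where the same bound for $e^{zv}$ holds. The second term contributes $O(\ell^CR^{-2N}e^{-KHv}\sup|\hat\F|)$.

Choose $N_2$ large. Then each spherical harmonic coefficient of $\psi$ is bounded by $\ell^C\mu^Ne^{-KHv}$ times a norm of the corresponding coefficient of $\F$ that involves finitely many $v$-derivatives. Here $C$ is independent of $\ell$. The powers of $\ell$ are absorbed by finitely many angular derivatives of $\F$, and the sum over the modes converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Apply Theorem \ref{thm:high} with $K=2$ and $N=6$, and apply Theorem \ref{thm:mode} to the finitely many modes with $\ell<\ell_0$. By \eqref{Tl},
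\[
H^{2\ell+3}|T_\ell(h_\ell v)|\lesssim\mu^{2\ell+3}e^{-p_\ell h_\ell v}.
\]
So all modes with $\ell\ge2$ together contribute $O(\|\F\|_n\mu^6e^{-h_1v})$. The modes $\ell=0$ and $\ell=1$ give the remaining terms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stages}]
We have $\psi_\infty=I_0H^2M^{-1}(1+O(H))$. By \eqref{T01}, $T_0\sim-8\tau^{-3}$ as $\tau\to0$. As $\tau\to\infty$, $T_0\sim-12e^{-2\tau}$ and $T_1\sim-\frac43e^{-\tau}$. For large $Hv$, the ratio of the dipole scale $H^5e^{-h_1v}$ to the monopole scale $H^3e^{-2h_0v}$ is $H^2e^{Hv(1+O(H))}$. The four statements now follow from Theorem \ref{thm:full}.

For $\ell\ge1$, the number $\pi_\ell(k)$ is negative for $k=\ell$ and positive for $k\ge\ell+2$. It vanishes for all other $k\ge1$. So $e^{\ell\tau}\sum_k\pi_\ell(k)e^{-k\tau}$ decreases strictly from $+\infty$ to a negative limit, and $T_\ell$ has exactly one zero. The sign change of $\psi_\ell$ follows from \eqref{modeest}. The value of $\tau_1$ follows from \eqref{T01}.
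\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG18} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. 323 (2018), 529--621.

\bibitem{AAGprice} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Price's law and precise late-time asymptotics for subextremal Reissner--Nordstr\"om black holes}, Ann. Henri Poincar\'e 24 (2023).

\bibitem{AAGkerr} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time tails and mode coupling of linear waves on Kerr spacetimes}, Adv. Math. 417 (2023), 108939.

\bibitem{BH} J.-F. Bony and D. H\"afner, \emph{Decay and non-decay of the local energy for the wave equation on the de Sitter--Schwarzschild metric}, Comm. Math. Phys. 282 (2008).

\bibitem{BCKL} P. R. Brady, C. M. Chambers, W. Krivan and P. Laguna, \emph{Telling tails in the presence of a cosmological constant}, Phys. Rev. D 55 (1997), 7538.

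\bibitem{BCLP} P. R. Brady, C. M. Chambers, W. G. Laarakkers and E. Poisson, \emph{Radiative falloff in Schwarzschild--de Sitter spacetime}, Phys. Rev. D 60 (1999), 064003.

\bibitem{BCD} P. Briet, J.-M. Combes and P. Duclos, \emph{On the location of resonances for Schr\"odinger operators in the semiclassical limit II: barrier top resonances}, Comm. Partial Differential Equations 12 (1987).

\bibitem{CLSY} E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young, \emph{Wave propagation in gravitational systems: late time behavior}, Phys. Rev. D 52 (1995), 2118.

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{The wave equation on Schwarzschild--de Sitter spacetimes}, arXiv:0709.2766.

\bibitem{DSS} R. Donninger, W. Schlag and A. Soffer, \emph{A proof of Price's law on Schwarzschild black hole manifolds for all angular momenta}, Adv. Math. 226 (2011).

\bibitem{Dyatlov} S. Dyatlov, \emph{Quasi-normal modes and exponential energy decay for the Kerr--de Sitter black hole}, Comm. Math. Phys. 306 (2011).

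\bibitem{FST} A. J. Fang, J. Szeftel and A. Touati, \emph{Teukolsky on slowly-rotating Kerr--de Sitter in the vanishing $\Lambda$ limit}, arXiv:2601.04117.

\bibitem{HintzPrice} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. 389 (2022), 491--542.

\bibitem{HintzKdS} P. Hintz, \emph{Mode stability and shallow quasinormal modes of Kerr--de Sitter black holes away from extremality}, arXiv:2112.14431.

\bibitem{HX} P. Hintz and Y. Xie, \emph{Quasinormal modes of small Schwarzschild--de Sitter black holes}, J. Math. Phys. 63 (2022).

\bibitem{Leaver} E. W. Leaver, \emph{Spectral decomposition of the perturbation response of the Schwarzschild geometry}, Phys. Rev. D 34 (1986), 384.

\bibitem{LukOh} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.

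\bibitem{MSV} R. Melrose, A. S\'a Barreto and A. Vasy, \emph{Asymptotics of solutions of the wave equation on de Sitter--Schwarzschild space}, Comm. Partial Differential Equations 39 (2014).

\bibitem{NP} E. T. Newman and R. Penrose, \emph{New conservation laws for zero rest-mass fields in asymptotically flat space-time}, Proc. Roy. Soc. A 305 (1968).

\bibitem{Price} R. H. Price, \emph{Nonspherical perturbations of relativistic gravitational collapse. I. Scalar and gravitational perturbations}, Phys. Rev. D 5 (1972), 2419--2438.

\bibitem{SBZ} A. S\'a Barreto and M. Zworski, \emph{Distribution of resonances for spherical black holes}, Math. Res. Lett. 4 (1997).

\bibitem{Tataru} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).

\bibitem{Vasy} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S. Dyatlov), Invent. Math. 194 (2013).

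\bibitem{ZK} A. Zengino\u{g}lu and G. A. Kumar, \emph{Flat limit of artificial cosmology for scalar waves in Schwarzschild--de Sitter}, arXiv:2609.40243.

\end{thebibliography}

\end{document}
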